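\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bR}{\overline{\mathcal R}}
\newcommand{\bm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\be}{\mathbf e}
\newcommand{\diag}{\operatorname{diag}}
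\newcommand{\normop}[1]{\lVert #1\rVert_{\mathrm{op}}}
\newcommand{\normmax}[1]{\lVert #1\rVert_{\max}}
\newcommand{\normone}[1]{\lVert #1\rVert_1}

\begin{document}
\title{The Exact Asymptotic Risk of Spectrally Initialized Variational EM in General Stochastic Block Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a factor $1+o(1)$, the expected misclassification rate of spectrally initialized batch variational EM in a general stochastic block model. The number of communities is fixed, their sizes are comparable, and so are the unknown connection probabilities. Let $J$ be the smallest nodewise Chernoff information, and let $\cR_n\asymp e^{-J}/\sqrt J$ be the Bayes error of an oracle that classifies one vertex knowing the parameters and all other labels. Whenever $J\to\infty$ and $J=o(n)$, the risk of the algorithm is $(1+o(1))\cR_n$, and $O(\min\{J,\log n\}/\log J)$ iterations suffice. Earlier guarantees identified the exponent of the risk or, for other procedures, its order. We impose no rank, sparsity or fixed-separation condition. Matching lower bounds give the exact asymptotics of the local minimax risk and of the Bayes risk. The conditions $J=o(n)$ and comparability of the probabilities cannot be dropped: without either one, there are pairs of models in which no estimator attains the oracle risk. When $J\asymp n$, the algorithm stays within a constant factor of the oracle.
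\end{abstract}

\section{Introduction}\label{sec:intro}
The usual benchmark for community recovery is an oracle that knows the model parameters and every label but one, and classifies the remaining vertex from its edges. Its error is exponentially small in the Chernoff information $J$ of that test. A sequence of results has brought computable estimators closer to this benchmark, first in the exponent \citep{ZZ16,GMZZ17} and then up to an unspecified constant \citep{ZL18,Zhou26}. For batch variational EM (VEM), which re-estimates all parameters and all soft labels from one graph at every step, \citet{LWY26} proved the bound $C\exp\{-J+Cd^{3/4}\}$. Their model is sparse, with a fixed connectivity profile and degree scale $d\asymp J$. These results leave open whether ignorance of the parameters and of the other labels costs anything at leading order, and whether the mean-field approximation does.

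We show that neither does. For the algorithm of \citet{LWY26}, with $\cR_n$ the Bayes error of the oracle,
\[
 \E R(\widehat z,z)=(1+o(1))\,\cR_n,\qquad \cR_n\asymp e^{-J}/\sqrt J,
\]
where $R$ is the misclassified proportion after the best relabeling. This holds for every sequence of block models with a fixed number of communities, comparable sizes, comparable connection probabilities and $1\ll J\ll n$. The profiles may approach one another, different pairs of communities may be separated on different scales, and the block matrix may be singular.

\subsection{Contributions and proof strategy}
\emph{The iterates track the oracle posterior.} Theorem~\ref{thm:track} shows that the expected distance between the VEM memberships and the oracle posteriors is of smaller order than $\cR_n$. An operator-norm argument alone controls score perturbations only above the scale $\sqrt J$, whereas a sharp constant requires perturbations of size $o(1)$. We isolate the vertices about which the oracle is uncertain. The iteration drives the wrong mass outside this set below the oracle scale, and the vertices inside the set barely interact.

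\emph{The exact risk of the rounded output.} In a planted partition model, near-ties can carry a fixed share of the oracle error, so closeness of posteriors does not determine the risk. Theorem~\ref{thm:exact} shows that VEM resolves ties without bias. We use an exchange argument when many errors are expected, and the sampling noise of the M-step when few are.

\emph{Matching lower bounds and the limits of adaptation.} Theorems~\ref{thm:minimax} and~\ref{thm:bayes} show that the algorithm attains the local minimax risk and the Bayes risk with the correct constant. One would like the ratio to the oracle to tend to one in every block model whose oracle error vanishes. Theorem~\ref{thm:limits} disproves this for every estimator, both when $J\asymp n$ and when the probabilities are not comparable.

\subsection{Comparison with existing theory}
The algorithm is that of \citet{LWY26}, whose analysis builds on the planted-partition theory of \citet{ZZ20}. From their work we take the device of a one-step bound that is uniform over soft inputs and carries a common random remainder. Contraction of a weighted loss through an operator norm appears in \citet{GZ22}. Relative to \citet{LWY26}, we replace an upper bound that is sharp in the logarithm by an asymptotic equality, remove the fixed-profile and sparsity assumptions, and shorten the iteration budget of order $d/\log d$.

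The sharpest earlier risk bounds that we know of hold up to constants. \citet{ZA20} obtain such a bound for bipartite networks. \citet{ZL18} identify the square-root prefactor of the testing error and attain it by a refinement that uses different blocks of the graph at different stages; their minimax lower bound is stated for $K\ge3$. \citet{Zhou26} bounds the risk of a same-graph spectral likelihood-ratio method by a constant times the oracle error. That theorem assumes $n\rho^2=O(1)$, where $\rho$ is the largest connection probability, and a block matrix whose smallest singular value is of order $\rho$. It does not assert that the ratio tends to one.

First-order exact-recovery thresholds for general block models are due to \citet{AS15}. For two symmetric communities, \citet{MNS16a} characterize exact recovery through the nodewise test and use the fact that vertices with weak majorities are rarely adjacent. Part of our interaction estimate is a quantitative version of that idea. Belief propagation is Bayes optimal for two symmetric communities with bounded degrees and large signal \citep{MNS16b}; there the risk does not vanish.

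Section~\ref{sec:model} describes the model and the algorithm. Sections~\ref{sec:risk} and~\ref{sec:opt} state the results, Section~\ref{sec:mech} presents the main estimates, and Section~\ref{sec:comp} treats the iteration budget. The appendices contain the proofs.

\section{Model and Algorithm}\label{sec:model}
\subsection{A block model with comparable probabilities}
Fix $K\ge2$, $c_0\in(0,1/K)$ and $\omega\ge2$. Given labels $z\in[K]^n$ and a symmetric $K\times K$ matrix $B$, the adjacency matrix $A$ is symmetric with zero diagonal and has independent entries $A_{ij}\sim\operatorname{Bern}(B_{z_iz_j})$, $i<j$. Let $\bn=(n_k)$ be the community sizes, and put
\[
 \pi=\bn/n,\quad Z_{ik}=\one\{z_i=k\},\quad P=\E A,\quad W=A-P,\quad
 \rho=\max_{k,\ell}B_{k\ell},\quad d=n\rho .
\]
\begin{assumption}[Comparable sizes]\label{a:size}
$\pi_k\ge c_0$ for every $k$.
\end{assumption}
\begin{assumption}[Comparable probabilities]\label{a:prob}
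$0<\rho/\omega\le B_{k\ell}\le\rho\le1-1/\omega$ for all $k,\ell$.
\end{assumption}
The matrix $B$ may otherwise vary freely with $n$. Separation is measured by
\[
 \Delta_{k\ell}=\rho^{-1}\max_m|B_{km}-B_{\ell m}|,\qquad \lambda_{k\ell}=d\Delta_{k\ell}^2,\qquad
 \Delta=\min_{k\ne\ell}\Delta_{k\ell},\qquad\lambda=d\Delta^2 .
\]
Note that $\lambda_{k\ell}\le d\le n$. The constants $c,C>0$, and those implicit in $\asymp$, depend only on $K,c_0,\omega$ and the $K$-means approximation factor below.

\subsection{Losses}
The hard loss is $R(\widehat z,z)=\min_\sigma n^{-1}\sum_i\one\{\sigma(\widehat z_i)\ne z_i\}$, where $\sigma$ ranges over permutations of $[K]$. A membership matrix $\tau\in[0,1]^{n\times K}$ has rows summing to one. With $\normone{\cdot}$ the entrywise norm, define
\[
 D(\tau,\tau')=\frac1{2n}\normone{\tau-\tau'},\qquad
 u(\tau)=D(\tau,Z),\qquad
 \cL(\tau)=\frac1n\sum_{i,\ell}\lambda_{z_i\ell}\,\tau_{i\ell}.
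\]
Thus $u(\tau)=n^{-1}\sum_i(1-\tau_{iz_i})\le\cL(\tau)/\lambda$. Rounding each row to a largest coordinate gives a hard loss of at most $2u(\tau)$.

\subsection{The oracle experiment}
In the \emph{experiment} $(\bm,\varpi)$, a label is drawn from the probability vector $\varpi$. Given the label $k$, one observes independent counts $x_r\sim\operatorname{Bin}(m_r,B_{kr})$, $r\in[K]$, with joint mass function $f_k$. The Bayes error and the pairwise Chernoff functions are
\begin{equation}\label{eq:R}
 \cR(\bm,\varpi)=\sum_x\min_k\sum_{\ell\ne k}\varpi_\ell f_\ell(x),\qquad
 F_{k\ell}(s)=-\log\sum_xf_k(x)^{1-s}f_\ell(x)^s .
\end{equation}
Unless stated otherwise we take $(\bm,\varpi)=(\bn,\pi)$ and write
\[
 \cR_n=\cR_n(B,z)=\cR(\bn,\pi),\qquad J_{k\ell}=\max_{0\le s\le1}F_{k\ell}(s),\qquad J=\min_{k\ne\ell}J_{k\ell}.
\]
This $J$ differs from the information $J_n$ of \citet{LWY26} by $O(\rho)$, because they omit one observation. The phrase ``for large $J$'' means that $J$ exceeds a constant of the above kind.

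\begin{lemma}[Order of the oracle risk]\label{lem:order}
Under Assumptions~\ref{a:size}--\ref{a:prob}, $J_{k\ell}\asymp\lambda_{k\ell}$. For large $J$, $\cR_n\asymp e^{-J}/\sqrt J$.
\end{lemma}
\begin{assumption}[Diverging, sublinear information]\label{a:info}
$J\to\infty$ and $J/n\to0$.
\end{assumption}
\begin{remark}[The range covered]
If $B=\rho_nQ$ with a fixed positive $Q$ having distinct rows, $\rho_n\to0$ and $n\rho_n\to\infty$, then all three assumptions hold. This is the setting of \citet{LWY26}. They also hold for dense graphs with $\Delta\to0$ and $n\Delta^2\to\infty$, however slowly $J$ diverges.
\end{remark}

With $\phi(x,p)=x\log p+(1-x)\log(1-p)$, the \emph{oracle posterior} of vertex $i$ and its margins are
\[
 \tau^*_{ik}\propto\pi_k\exp\sum_{j\ne i}\phi(A_{ij},B_{kz_j}),\qquad
 G_{i\ell}=\log(\tau^*_{iz_i}/\tau^*_{i\ell}).
\]

\subsection{Spectral initialization and batch updates}
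We recall the algorithm of \citet{LWY26}. Let $d_i$ be the degrees and $\bar d$ their average. Put $v_i=\one\{d_i\le200c_0^{-2}\max(\bar d,1)\}$ and $A_{\rm tr}=\diag(v)A\diag(v)$. Let $\widehat\Lambda$ contain the $K$ eigenvalues of $A_{\rm tr}$ of largest modulus, with orthonormal eigenvectors $\widehat V$. A constant-factor approximate $K$-means clustering of the rows of $\widehat V\widehat\Lambda$ gives $\widehat z^{(0)}$, as in \citet{ZA19}. Set $\tau^{(0)}_{ik}=(1-1/n)\one\{\widehat z^{(0)}_i=k\}+1/(nK)$, and iterate $\tau^{(t+1)}=\cT(\tau^{(t)})$, where
\begin{gather*}
 \widehat\pi_k(\tau)=\frac1n\sum_i\tau_{ik},\qquad
 \widehat B_{km}(\tau)=\frac{\sum_{i\ne j}\tau_{ik}\tau_{jm}A_{ij}}{\sum_{i\ne j}\tau_{ik}\tau_{jm}}
 \quad\text{clipped to }[n^{-2},1-n^{-2}],\\
 L_{ik}(\tau)=\log\widehat\pi_k(\tau)+\sum_{j\ne i}\sum_m\tau_{jm}\,\phi\bigl(A_{ij},\widehat B_{km}(\tau)\bigr),\qquad
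 \cT(\tau)_{ik}\propto e^{L_{ik}(\tau)} .
\end{gather*}
After $T$ steps, $\widehat z_i$ is a largest coordinate of $\tau^{(T)}_i$. We assume that the implementation makes no use of vertex names, which can be enforced by first shuffling the vertices at random.

\section{Exact Risk of the VEM Iterates}\label{sec:risk}
The three theorems of this section concern, in turn, the start, the soft iterates and the rounded output. They refer to an event $\Omega$ with $\Prob(\Omega^c)\le Ce^{-(1+c)J}$, constructed in Lemma~\ref{lem:event}, and to
\[
 \cB=\{\tau:\cL(\tau)\le r_0\lambda\},\qquad
 t_n=3+\frac{3\min\{J,\log n\}}{\log J},\qquad
 \eta_n=\sqrt{J/n}+e^{-cJ},
\]
where $r_0\le c_0/10$ is a small constant. The budget $T$ is any finite, possibly data-dependent number with $T\ge t_n+2$ on $\Omega$. Both $\lceil\log n\rceil$ and the budget of \citet{LWY26} qualify (Proposition~\ref{prop:budget}).

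\begin{theorem}[The spectral start lies in the basin]\label{thm:init}
Under Assumptions~\ref{a:size}--\ref{a:prob} and for large $J$, on $\Omega$ there is an ordering of the columns of $\tau^{(0)}$ for which $\cL(\tau^{(0)})\le C$. In particular, $\tau^{(0)}\in\cB$.
\end{theorem}
Since $\cT$ commutes with column permutations, we use this ordering for all iterates.

\begin{theorem}[Tracking the oracle posterior]\label{thm:track}
Under Assumptions~\ref{a:size}--\ref{a:prob} and for large $J$,
\begin{equation}\label{eq:track}
 \E\sup_{t\ge t_n}D(\tau^{(t)},\tau^*)\le C\eta_n\cR_n .
\end{equation}
Consequently, $\E R(\widehat z,z)\le C\cR_n\le Ce^{-J}/\sqrt J$.
\end{theorem}
\begin{remark}[Density, starting points and fixed points]
Assumption~\ref{a:info} is not used here, so the constant-factor bound also covers $J\asymp n$. On $\Omega$, the proof gives one bound for all starting points in $\cB$. It therefore applies to other initializers and to every fixed point of $\cT$ in $\cB$. Convergence of the iteration is not required.
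\end{remark}

\begin{theorem}[Exact asymptotic risk]\label{thm:exact}
For every sequence of deterministic $(B,z)$ satisfying Assumptions~\ref{a:size}--\ref{a:info},
\begin{equation}\label{eq:exact}
 \E R(\widehat z,z)=(1+o(1))\,\cR_n(B,z).
\end{equation}
\end{theorem}
\begin{remark}[No nonlattice condition]
The right side is the explicit sum \eqref{eq:R}, and it retains any lattice oscillations of the likelihood ratio. Since \eqref{eq:exact} holds along every sequence, it is uniform over classes on which Assumption~\ref{a:info} is uniform.
\end{remark}

\section{Statistical Optimality and Its Limits}\label{sec:opt}
We now compare \eqref{eq:exact} with the risk of arbitrary, possibly randomized estimators. Fix a probability vector $\pi^0$ with $\min_k\pi^0_k>c_0$. Let $\mathcal M_n$ be any nonempty set of matrices satisfying Assumption~\ref{a:prob}, on which $\lambda\to\infty$ and $\lambda/n\to0$ uniformly. For $\delta_n\to0$ with $n\delta_n\to\infty$, put
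\[
 \Theta_n=\{(B,z):B\in\mathcal M_n,\ \normmax{\pi(z)-\pi^0}\le\delta_n\}.
\]
This includes the local parameter spaces of \citet{LWY26}, and it allows $\mathcal M_n$ to be a single known matrix.

\begin{theorem}[The minimax constant]\label{thm:minimax}
We have
\[
 \inf_{\widetilde z}\sup_{\Theta_n}\E R(\widetilde z,z)=(1+o(1))\sup_{\Theta_n}\cR_n(B,z),
\]
and VEM attains this value. If Assumptions~\ref{a:size}--\ref{a:info} hold, $\rho\to0$ and $n\cR_n\to\infty$, then the minimax risk is $(1+o(1))\cR_n$ even when $B$ and the exact sizes $\bn$ are known.
\end{theorem}

For labels drawn independently from $\pi^0$, let $\bR_n=\bR_n(B)$ be the smallest error probability for $z_1$ given $A$, $B$ and $z_{-1}=(z_j)_{j\ne1}$. Thus $\bR_n=\E\cR(\bm,\pi^0)$, where $\bm$ contains the class counts of $z_{-1}$.

\begin{theorem}[Bayes efficiency]\label{thm:bayes}
For such labels and $B\in\mathcal M_n$,
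\[
 \E R(\widehat z,z)=(1+o(1))\bR_n=(1+o(1))\inf_{\widetilde z}\E R(\widetilde z,z),
\]
where the infimum includes estimators that know $B$ and $\pi^0$.
\end{theorem}

\begin{corollary}[Second-order exact recovery]\label{cor:recovery}
In the setting of Theorem~\ref{thm:bayes}, compute $J$ with sizes $n\pi^0$. If $J+\frac12\log J-\log n\to\infty$, then $\Prob\{R(\widehat z,z)=0\}\to1$. Otherwise no estimator has this property.
\end{corollary}

The last result shows that the two restrictions on the range belong to the problem and not to the algorithm.

\begin{theorem}[Failure of oracle adaptation]\label{thm:limits}
Let $K=2$, with independent uniform labels. For two matrices $B,B'$, put
\[
 \Gamma_n=\inf_{\widetilde z}\max_{M\in\{B,B'\}}\E_MR(\widetilde z,z)/\bR_n(M).
\]
\begin{enumerate}
\item[(a)] If $B=\frac13\bigl(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\bigr)$ and $B'=B+\frac8n\bigl(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\bigr)$, then $\liminf\Gamma_n>1$.
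\item[(b)] If $B=\bigl(\begin{smallmatrix}p&0\\0&0\end{smallmatrix}\bigr)$ and $B'=\bigl(\begin{smallmatrix}p&q\\q&0\end{smallmatrix}\bigr)$, with $p=20n^{-1}\log n$ and $q=n^{-2}$, then $\Gamma_n\ge c\log n$ for large $n$.
\end{enumerate}
\end{theorem}
\begin{remark}[What each example violates]
In (a), Assumption~\ref{a:prob} holds and $J\asymp n$. An error in $B$ too small to be detected reliably shifts the log-likelihood ratio of a vertex by a constant. In (b), $J\asymp\log n$ but Assumption~\ref{a:prob} fails, and even a constant-factor oracle bound is impossible.
\end{remark}

\section{Mechanism of the Proof}\label{sec:mech}
In this section Assumptions~\ref{a:size}--\ref{a:prob} hold and $J$ is large. We split the possible errors into a small set that determines the risk and a remainder:
\begin{gather*}
 S=\{i:G_{i\ell}\le J_{z_i\ell}/100\text{ for some }\ell\ne z_i\},\qquad
 \cH=\{(i,\ell):i\in S,\ \ell\ne z_i,\ J_{z_i\ell}\le2J\},\\
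 Y(\tau)=\sum_{(i,\ell)\notin\cH}\lambda_{z_i\ell}\,\tau_{i\ell}.
\end{gather*}
The noise enters through $W^\circ=\diag(v)W\diag(v)$ and
\[
 \nu_i=\max_m|(WZ)_{im}|,\qquad \xi=\normmax{Z^\top WZ}/\sqrt{nd}.
\]

\begin{lemma}[A graph event with a small remainder]\label{lem:event}
There are constants $c_2,\kappa,C_1>0$, a random variable $U\ge ne^{-2J}$ with $\E U\le Cne^{-(1+c_2)J}$, and an event $\Omega$ with $\Prob(\Omega^c)\le Ce^{-(1+c_2/2)J}$, on which the following hold.
\begin{enumerate}
\item[(i)] $c_0^2d/2\le\bar d\le2d$, $\ \normop{A_{\rm tr}-P}+\normop{W^\circ}\le C\sqrt d$, and $\normone{W-W^\circ}\le U$.
\item[(ii)] $U\le ne^{-c_2J/2}$, $\ |S|\le1+ne^{-J/3}$, and $\xi\le C\sqrt J$.
\item[(iii)] $\displaystyle\sum_{(i,\ell)\notin\cH}\lambda_{z_i\ell}\min\{1,e^{-G_{i\ell}+\kappa J_{z_i\ell}}\}
 +\sum_{i,\ell}\lambda_{z_i\ell}\one\{\nu_i>C_1\sqrt{d\lambda_{z_i\ell}}\}\le U$.
\item[(iv)] For every $y\in[-1,1]^n$ vanishing outside $S$, the numbers $g_i=\Delta|(Wy)_i|$ satisfy
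\[
 \sum_ig_i\one\{g_i>3\}+\#\{i\in S:g_i>\sqrt{\lambda/n}+e^{-J/20}\}\le U .
\]
\end{enumerate}
\end{lemma}
\begin{remark}[Why uncertain vertices do not interact]
Part (iv) is what yields the sharp constant, since $\E U$ is exponentially smaller than $n\cR_n$. If $d\le e^{J/4}$, few vertices of $S$ are adjacent or share a neighbor. If $d>e^{J/4}$, the weight $\Delta$ of one edge is exponentially small, and cancellation on small submatrices of $W$ takes over.
\end{remark}

For $z_i=k\ne\ell$, let $\delta_{i\ell}(\tau)=L_{i\ell}(\tau)-L_{ik}(\tau)+G_{i\ell}$ be the error in the fitted log-odds. Put
\[
 a(\tau)=\cL(\tau)/\sqrt\lambda+\sqrt{\cL(\tau)/\lambda}+\xi/\sqrt n+U/n .
\]

\begin{lemma}[Score expansion]\label{lem:score}
On $\Omega$, for $\tau\in\cB$, we have $\normmax{\widehat B(\tau)-B}\le C\rho\,a(\tau)/\sqrt d\le\rho\Delta/(2\omega)$. For each $k\ne\ell$ there is a vector $y$ with entries $y_j=\sum_{m\ne z_j}\tau_{jm}\vartheta_{z_jm}$, where $|\vartheta_{k'm}|\le C\Delta_{k'm}$, such that
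\[
 |\delta_{i\ell}(\tau)-(Wy)_i|\le Ca(\tau)\bigl(\sqrt{\lambda_{k\ell}}+\nu_i/\sqrt d\bigr)\qquad\text{whenever }z_i=k.
\]
\end{lemma}

\begin{lemma}[Contraction outside the uncertain set]\label{lem:contract}
On $\Omega$, $\cT$ maps $\cB$ into itself, and every trajectory started in $\cB$ satisfies $Y(\tau^{(t)})\le CU$ for all $t\ge t_n-1$.
\end{lemma}

The final lemma is used both for breaking ties and for the lower bound with known sizes.

\begin{lemma}[Calibration at fixed sizes]\label{lem:calib}
Suppose $J\to\infty$, $\rho\to0$ and $n\cR_n\to\infty$. Let $z$ be uniform among the labelings with sizes $\bn$. Let $\widetilde z$ be any estimator with $\E R(\widetilde z,z)\to0$, relabeled by a permutation attaining $R$. Then
\[
 \E R(\widetilde z,z)=\frac1n\sum_i\E(1-\tau^*_{i\widetilde z_i})+o(\cR_n).
\]
\end{lemma}

\section{Number of Iterations}\label{sec:comp}
\begin{proposition}[Admissible budgets]\label{prop:budget}
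For large $J$, on $\Omega$, both $\lceil\log n\rceil$ and $64c_0^{-2}\bar d/\log(e+\bar d)$ are at least $t_n+2$.
\end{proposition}
\begin{proof}
The first claim follows from $t_n+2\le5+3\log n/\log J$ and $n\ge cJ$. By Lemma~\ref{lem:event}(i), the second number is at least $32d/\log(e+d)$. This exceeds $\log n$ if $\rho>1/2$. If $\rho\le1/2$, then $J\le-n\log(1-\rho)\le2d$, so $t_n+2\le5+6d/\log(2d)$.
\end{proof}
\begin{remark}
The second budget, rounded up, is the one in \citet{LWY26}. When $J\ge n^\epsilon$, any fixed number of steps above $5+3/\epsilon$ already suffices.
\end{remark}

\section{Discussion}
With comparable sizes and probabilities and $1\ll J\ll n$, the VEM output is asymptotically as accurate as the oracle. Estimating the parameters, reusing the graph and making a mean-field approximation all affect the risk at lower order only. Three questions are not settled here. When $J\asymp n$, we bound the ratio to the oracle by a constant and show that it cannot always tend to one, but we do not find its best value. We do not identify the right benchmark when Assumption~\ref{a:prob} fails. Finally, the number of communities is fixed throughout.

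\appendix
\section{The one-vertex test}\label{app:test}
The next lemma contains Lemma~\ref{lem:order}. Parts (a) and (b) use the tilting argument of \citet{ZL18}.

\begin{lemma}\label{lem:test}
Let Assumption~\ref{a:prob} hold, $c_0n/2\le m_r\le2n$ and $\varpi_r\ge c_0/2$. Let $J_{k\ell},J,\cR$ refer to the experiment $(\bm,\varpi)$. For $k\ne\ell$, let $s=s_{k\ell}$ maximize $F_{k\ell}$, put $X=\log(f_k/f_\ell)$, and let $\widetilde\Prob_{k\ell}$ have mass function $e^{J_{k\ell}}f_k^{1-s}f_\ell^s$. Then $J_{k\ell}\asymp\lambda_{k\ell}$, and for large $J$:
\begin{enumerate}
\item[(a)] $s\in[c_1,1-c_1]$ for a constant $c_1>0$, and $\widetilde\Prob_{k\ell}(X\in I)\le C(|I|+\Delta_{k\ell})/\sqrt{\lambda_{k\ell}}$ for every interval $I$.
\item[(b)] $\E_k\min\{1,e^{-X}\}\asymp\Prob_k(X\le-b)\asymp e^{-J_{k\ell}}/\sqrt{J_{k\ell}}$ for any constant $b$, and $\cR\asymp e^{-J}/\sqrt J$.
\item[(c)] If $p$ is the posterior and $p'$ is the posterior after one more Bernoulli observation of type $r$, then $\E\normone{p'-p}\le C\sqrt{J/n}\,\cR$. Hence $\cR(\bm+\be_r,\varpi)=\{1+O(\sqrt{J/n})\}\cR$.
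\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta_{kr}$ be the logit of $B_{kr}$, so that $|\theta_{kr}-\theta_{\ell r}|\asymp|B_{kr}-B_{\ell r}|/\rho$. Under the law proportional to $f_k^{1-t}f_\ell^t$, the counts are independent binomials whose success probabilities $p_r$ have logits $(1-t)\theta_{kr}+t\theta_{\ell r}$. The mean of $X$ under this law is $F_{k\ell}'(t)$, and its variance is
\[
 -F_{k\ell}''(t)=\sum_rm_r(\theta_{kr}-\theta_{\ell r})^2p_r(1-p_r)\asymp\lambda_{k\ell}.
\]
Since $F_{k\ell}(0)=F_{k\ell}(1)=0$, we get $F_{k\ell}(t)\asymp t(1-t)\lambda_{k\ell}$. This gives the order of $J_{k\ell}$ and the location of $s$. Under $\widetilde\Prob_{k\ell}$, $X$ is a sum of independent centered terms bounded by $C\Delta_{k\ell}$. The Berry--Esseen theorem, whose error is then at most $C\Delta_{k\ell}/\sqrt{\lambda_{k\ell}}$, proves (a).

We have $\E_k\min\{1,e^{-X}\}=e^{-J_{k\ell}}\widetilde\E\min\{e^{sX},e^{-(1-s)X}\}$. Summing (a) over unit intervals gives the upper bound in (b). For a large constant $b'$, Berry--Esseen gives $\widetilde\Prob_{k\ell}(-b-b'\le X\le-b)\ge c/\sqrt{\lambda_{k\ell}}$, and hence the lower bound. Moreover,
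\[
 \cR=\E(1-\max_kp_k)\asymp\E\Bigl(1-\sum_kp_k^2\Bigr)=\sum_k\varpi_k\E_k(1-p_k),
\]
and $1-p_k\asymp\sum_{\ell\ne k}\min\{1,f_\ell/f_k\}$. This proves (b).

Given the old data, the mean of $\normone{p'-p}$ is
\[
 2\sum_kp_k\Bigl|B_{kr}-\sum_\ell p_\ell B_{\ell r}\Bigr|\le2\sum_{k\ne\ell}\rho\Delta_{k\ell}\,p_kp_\ell .
\]
Now $\rho\Delta_{k\ell}\le\sqrt{\lambda_{k\ell}/n}$ and $\E p_kp_\ell=\varpi_k\E_kp_\ell\le Ce^{-J_{k\ell}}/\sqrt{J_{k\ell}}$. Thus $\E\normone{p'-p}\le Ce^{-J}/\sqrt n$, which proves (c).
\end{proof}

We record four consequences and conventions.

\emph{Conditioning.} One observation changes a log-likelihood ratio by at most $C$. Hence, with $k=z_i$,
\begin{equation}\label{eq:cond}
 \E(1-\tau^*_{ik})\le C\cR_n,\qquad \E e^{-s_{k\ell}G_{i\ell}}\le Ce^{-J_{k\ell}},
\end{equation}
and these bounds remain true conditionally on any two entries of row $i$. Two rows $i\ne j$ are independent given $A_{ij}$.

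\emph{The augmented row.} Add to row $i$ an independent artificial loop with law $\operatorname{Bern}(B_{z_iz_i})$, and let $\tau_i^+$ be the resulting oracle posterior. For a uniformly chosen $i$, the label $z_i$ and the block counts of the augmented row form exactly the experiment $(\bn,\pi)$. Lemma~\ref{lem:test}(c), applied with sizes $\bn-\be_{z_i}$, gives
\begin{equation}\label{eq:loop}
 \E\normone{\tau_i^+-\tau_i^*}\le C\sqrt{J/n}\,\cR_n .
\end{equation}

\emph{The prior.} By \eqref{eq:R}, changing each $\varpi_k$ by a factor $1+o(1)$ changes $\cR$ by such a factor.

\emph{Alignment.} If a relabeling misclassifies at most $c_0n/4$ vertices, every other one misclassifies at least $7c_0n/4$. For large $n$ it is therefore the unique best relabeling, also after deleting any two vertices.

\section{The graph event and the initializer}
We use two published bounds. The first is \citet[Theorem~2.1]{LLV17}. For $r\ge1$, with probability at least $1-n^{-r}$, every matrix $A'$ obtained by reducing edge weights at no more than $10n/d$ vertices satisfies $\normop{A'-P}\le Cr^{3/2}(\sqrt d+\sqrt{d'})$, where $d'$ is the maximal degree of $A'$. The second follows from \citet[Corollary~3.12 and Remark~3.13]{BvH16}. A symmetric matrix $W$ with independent centered entries bounded by one, and row sums of variances at most $d$, satisfies $\Prob(\normop W>C\sqrt d+t)\le ne^{-t^2/C}$.

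\begin{proof}[Proof of Lemma~\ref{lem:event}]
We take $U$ to be the sum of $ne^{-2J}$ and the variables $U_0,\dots,U_3$ below, and $\Omega$ to be the intersection of the events listed. Recall that $J\le Cd$, and that $J\le2d$ if $\rho\le1/2$.

\emph{Part (i).} Since $0.9c_0^2d\le\E\bar d\le d$, the bounds on $\bar d$ fail with probability at most $2e^{-cnd}$. When they hold, only vertices of degree above $100d$ are trimmed. Let $U_0=4\sum_id_i\one\{d_i>100d\}$. Then $\normone{W-W^\circ}\le U_0$, and at most $U_0$ vertices are trimmed. If $\rho\ge1/100$, then $U_0=0$. Otherwise $\E U_0\le4ne^{-100d}\max_i\E e^{2d_i}\le4ne^{-93d}$. In both cases $\E U_0\le Cne^{-2J}$ and $\Prob(U_0>n/d)\le Ce^{-2J}$.

When $U_0\le n/d$, the matrices $A_{\rm tr}-P$ and $W^\circ$ differ by at most $\rho\sqrt{2n^2/d}=\sqrt{2d}$ in Frobenius norm, so it suffices to bound one of them. If $d\le\log n$, apply the first quoted bound with a large constant $r$. If $d>\log n$, apply the second with $t=C\sqrt d$. The failure probability is at most $e^{-2J}$ in either case.

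\emph{Part (ii).} By \eqref{eq:cond}, $\Prob(i\in S)\le Ce^{-0.99J}$, also given two entries of row $i$. Thus $\E|S|(|S|-1)\le Cn^2e^{-1.98J}$, and Markov's inequality gives $\Prob(|S|>1+ne^{-J/3})\le Ce^{-1.3J}$. Each entry of $Z^\top WZ$ is a sum of independent centered terms bounded by $2$, with total variance at most $2nd$. Bernstein's inequality gives $\Prob(\xi>C\sqrt J)\le Ce^{-2J}$. The same moment bounds give
\begin{equation}\label{eq:xi}
 \E e^{b\xi}\le C_b\quad\text{for every constant }b.
\end{equation}
The bound on $U$ follows from Markov's inequality once $\E U$ has been bounded.

\emph{Part (iii).} Let $U_1$ and $U_2$ be the two sums, and take $\kappa=c_1/200$. Fix $k=z_i\ne\ell$ and $s=s_{k\ell}$. If $i\notin S$, then $e^{-G_{i\ell}}\le e^{-sG_{i\ell}-c_1J_{k\ell}/100}$, so this case contributes at most $C\lambda_{k\ell}e^{-(1+\kappa)J_{k\ell}}$ to $\E U_1$. If $J_{k\ell}>2J$, the inequality $\min\{1,x\}\le x^s$ bounds the contribution by $C\lambda_{k\ell}e^{-(1-\kappa)J_{k\ell}}\le Ce^{-1.5J}$. Since $\lambda_{k\ell}\le d$, Bernstein's inequality gives $\Prob(\nu_i>C_1\sqrt{d\lambda_{k\ell}})\le Ce^{-3J_{k\ell}}$ for large $C_1$. Hence $\E(U_1+U_2)\le Cne^{-(1+\kappa/2)J}$.

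\emph{Part (iv) when $d\le e^{J/4}$.} Let $b_i=\sum_{j\in S}A_{ij}$. By the bound on $|S|$,
\[
 g_i\le b_i+\Delta\rho|S|\le b_i+\sqrt{\lambda/n}+e^{-J/12}\le b_i+2 .
\]
So $g_i>3$ forces $b_i\ge2$ and $g_i\le2b_i(b_i-1)$, while $g_i>\sqrt{\lambda/n}+e^{-J/20}$ forces $b_i\ge1$. Take $U_3=2\sum_ib_i(b_i-1)+\sum_{i\in S}b_i$. Conditioning on the at most three dyads involved in each term gives $\E U_3\le Cn(d^2+d)e^{-1.98J}\le Cne^{-1.4J}$.

\emph{Part (iv) when $d>e^{J/4}$.} Let $h$ be an integer with $ne^{-2J}\le h\le n$. There are at most $(2en/h)^{2h}\le e^{6hJ}$ pairs $x,y\in\{0,\pm1\}^n$ with at most $h$ nonzero entries each. For such a pair, $x^\top Wy$ has variance at most $2\rho h^2$ and independent terms bounded by $2$. Apply Bernstein's inequality at level $2e^{-10hJ}$ and sum over pairs and over $h\ge1$. Outside an event of probability $Ce^{-4J}$, all these pairs satisfy
\[
 \Delta|x^\top Wy|\le Ch\bigl(\sqrt{\lambda Jh/n}+J\sqrt{\lambda/d}\bigr).
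\]
By convexity, the bound extends to entries in $[-1,1]$.

Assume $S\ne\emptyset$, and take $h=\max\{|S|,\lceil ne^{-2J}\rceil\}\le|S|+ne^{-2J}$. Since $n\ge d>e^{J/4}$, we have $h/n\le2e^{-J/4}$, and the right side above is at most $he^{-J/9}$. Thus any $h$ or fewer of the $g_i$ sum to at most $he^{-J/9}$. It follows that fewer than $h$ of them exceed $e^{-J/20}$. Their sum is at most $he^{-J/9}$, and their number is at most $he^{-J/9+J/20}\le he^{-J/20}$. Take $U_3=2e^{-J/20}(|S|+ne^{-2J})$, for which $\E U_3\le Cne^{-1.04J}$.

The lemma follows with $c_2=\min\{\kappa/2,1/25\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:init}]
The matrix $P_0=ZBZ^\top$ has rank at most $K$, and $\normop{A_{\rm tr}-P_0}\le C\sqrt d$. The best rank-$K$ approximation $\widehat P=\widehat V\widehat\Lambda\widehat V^\top$ of $A_{\rm tr}$ therefore satisfies $\|\widehat P-P_0\|_{\rm F}^2\le Cd$. The rows of $\widehat P$ are isometric to those of $\widehat V\widehat\Lambda$, and the true partition has $K$-means cost at most $Cd$. Let $b_k$ be the row of $P_0$ for class $k$, and let $\mu_k$ be the fitted centers of the rows of $\widehat P$. Then
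\[
 \sum_i\|\mu_{\widehat z_i^{(0)}}-b_{z_i}\|^2\le Cd,\qquad \|b_k-b_\ell\|^2\ge c_0\rho\lambda_{k\ell}.
\]
Each $b_k$ thus has a center within distance $C\sqrt\rho$, and these centers are distinct for large $J$. Order them accordingly. A vertex of class $k$ assigned to $\ell\ne k$ contributes at least $c\rho\lambda_{k\ell}$ to the sum, so $\sum_i\lambda_{z_i\widehat z_i^{(0)}}\le Cn$. The smoothing in $\tau^{(0)}$ adds at most $d/n\le1$ to $\cL$.
\end{proof}

\section{Tracking the oracle posterior}
\begin{proof}[Proof of Lemma~\ref{lem:score}]
Write $a=a(\tau)$ and $u=u(\tau)\le\min\{r_0,a\}$. Then $\normmax{\widehat\pi-\pi}\le u$, and the denominators of $\widehat B$ are at least $cn^2$. Symmetry of $B$ gives $|B_{z_iz_j}-B_{km}|\le\rho(\Delta_{z_ik}+\Delta_{z_jm})$. Also
\begin{equation}\label{eq:first}
 \frac1n\sum_{j,m}\tau_{jm}\Delta_{z_jm}\le\frac{\cL(\tau)}{\sqrt{d\lambda}}\le\frac a{\sqrt d}.
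\end{equation}
So the part of the unclipped estimate coming from $P$ is within $C\rho a/\sqrt d$ of $B_{km}$. Each column of $\tau-Z$ has squared norm at most $nu$, so Lemma~\ref{lem:event}(i) gives
\[
 \normmax{\tau^\top W\tau}\le\sqrt{nd}\,\xi+Cn\sqrt{du}+U\le Cn\sqrt d\,a .
\]
Hence the unclipped estimate is within $C\rho a/\sqrt d$ of $B$. On $\Omega$ we have $a\le r_0\sqrt\lambda+C$. For small $r_0$ and large $J$, the error is at most $\rho\Delta/(2\omega)$ and clipping is inactive. On the resulting range of probabilities $p$, the logit is $C/\rho$-Lipschitz and
\begin{equation}\label{eq:phi}
 |\partial_p\phi(x,p)|\le C|x-p|/\rho .
\end{equation}

Let $\widehat\gamma_m(x)=\phi(x,\widehat B_{\ell m})-\phi(x,\widehat B_{km})$, and define $\gamma_m$ in the same way from $B$. These functions are affine, and
\[
 \delta_{i\ell}=\log\frac{\widehat\pi_\ell\pi_k}{\widehat\pi_k\pi_\ell}
 +\sum_{j\ne i}(\widehat\gamma_{z_j}-\gamma_{z_j})(A_{ij})
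 +\sum_{j\ne i}\sum_{m\ne z_j}\tau_{jm}(\widehat\gamma_m-\widehat\gamma_{z_j})(A_{ij}).
\]
The first term is at most $Ca$ in absolute value. In the two sums, write $A_{ij}=B_{kz_j}+W_{ij}$.

In the first sum, the slopes are at most $Ca/\sqrt d$ and depend on $j$ only through $z_j$. The $W$-part is therefore at most $Ca\nu_i/\sqrt d$. By \eqref{eq:phi}, the remaining part is at most $Cn\Delta_{k\ell}\rho a/\sqrt d=Ca\sqrt{\lambda_{k\ell}}$.

In the second sum, let $\vartheta_{k'm}$ be the slope of $\widehat\gamma_m-\widehat\gamma_{k'}$. Symmetry of $B$ gives $|\vartheta_{k'm}|\le C\Delta_{k'm}$, and the $W$-part is exactly $(Wy)_i$. It remains to bound $(\widehat\gamma_m-\widehat\gamma_{k'})(B_{kk'})$. This is a signed sum of the values of $\phi(B_{kk'},\cdot)$ at $\widehat B_{\ell m},\widehat B_{km},\widehat B_{\ell k'},\widehat B_{kk'}$. All four points lie within $C\rho(\Delta_{k\ell}+\Delta_{k'm})$ of $B_{kk'}$. They can be paired with gaps at most $2\rho\Delta_{k\ell}$, and also with gaps at most $2\rho\Delta_{k'm}$. By \eqref{eq:phi}, the signed sum is at most
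\[
 C\rho(\Delta_{k\ell}+\Delta_{k'm})\min\{\Delta_{k\ell},\Delta_{k'm}\}\le2C\rho\Delta_{k\ell}\Delta_{k'm}.
\]
Summing with \eqref{eq:first} gives $Ca\sqrt{\lambda_{k\ell}}$.
\end{proof}

For each pair $k\ne\ell$, split the vector of Lemma~\ref{lem:score} as $y=y'+y''$, where $y'$ collects the terms with $(j,m)\in\cH$. Then $|y_j'|\le C\Delta\one\{j\in S\}$ and $|y_j''|\le C$. Jensen's inequality gives $\|y''\|_2^2\le CY(\tau)/d$. Thus, on $\Omega$,
\begin{equation}\label{eq:split}
\begin{gathered}
 Wy=Wy'+(W-W^\circ)y''+W^\circ y'',\\
 \normone{(W-W^\circ)y''}\le CU,\qquad \|W^\circ y''\|_2^2\le CY(\tau),
\end{gathered}
\end{equation}
and Lemma~\ref{lem:event}(iv) applies to $y'/(C\Delta)$.

\begin{proof}[Proof of Lemma~\ref{lem:contract}]
Let $\tau\in\cB$. Since $\cT(\tau)_{i\ell}\le\min\{1,e^{-G_{i\ell}+\delta_{i\ell}}\}$, Lemma~\ref{lem:event}(iii) gives
\[
 Y(\cT(\tau))\le U+\sum_i\sum_{\ell\ne z_i}\lambda_{z_i\ell}\one\{\delta_{i\ell}>\kappa J_{z_i\ell}\}.
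\]
The pairs with $\nu_i>C_1\sqrt{d\lambda_{z_i\ell}}$ contribute at most $U$. For the other pairs, the error in Lemma~\ref{lem:score} is at most $C(r_0\sqrt\lambda+C)\sqrt{\lambda_{z_i\ell}}\le\kappa J_{z_i\ell}/4$, when $r_0$ is small and $J$ is large. If such a pair is counted, one of the three terms of $(Wy)_i$ in \eqref{eq:split} exceeds $\kappa J_{z_i\ell}/4$.

The first term contributes at most $CU$ by Lemma~\ref{lem:event}(iv), and the second does so by its $\ell_1$ bound. Let $\Xi(\tau)$ be the weighted count for the third. It is either zero or at least $\lambda\ge1$. By the $\ell_2$ bound,
\[
 Y(\cT(\tau))\le CU+\Xi(\tau),\qquad \Xi(\tau)\le CY(\tau)/\lambda\le J^{-2/3}Y(\tau).
\]
Every $\tau$ satisfies
\begin{equation}\label{eq:LY}
 Y(\tau)\le n\cL(\tau)\le C\lambda|S|+Y(\tau).
\end{equation}
With Lemma~\ref{lem:event}(ii), this shows that $\cT(\tau)\in\cB$ for large $J$.

Write $Y_t$ and $\Xi_t$ for the values along a trajectory. Then $Y_t\le J^{-2t/3}n\lambda+2CU$. For $t\ge t_n-1$,
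\[
 J^{-2t/3}n\lambda\le\tfrac12\,ne^{-2\min\{J,\log n\}}.
\]
If $J\le\log n$, this is at most $U$. If $J>\log n$, it is at most $1/2$, so $\Xi_{t-1}\le1/2+2CU$. As $\Xi_{t-1}\notin(0,1)$, we get $\Xi_{t-1}\le4CU$ and $Y_t\le5CU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:track}]
Work on $\Omega$, let $t\ge t_n$, and put $\tau=\tau^{(t-1)}$. Lemma~\ref{lem:contract} gives $Y(\tau)+Y(\tau^{(t)})\le CU$, and Lemma~\ref{lem:event}(iii) gives $Y(\tau^*)\le U$. By \eqref{eq:LY}, $\cL(\tau)\le C\lambda/n+Ce^{-cJ}$. Hence $a(\tau)\sqrt\lambda\le C\eta_n(1+\xi)$, if the constant $c$ in $\eta_n$ is small enough.

Call $i$ exceptional if some $(i,\ell)\in\cH$ has one of the following properties: $\nu_i>C_1\sqrt{d\lambda_{z_i\ell}}$; or $|(Wy')_i|>C(\sqrt{\lambda/n}+e^{-J/20})$; or one of the other two terms of $(Wy)_i$ exceeds $e^{-c_2J/4}$ in absolute value. By Lemma~\ref{lem:event}(iii)--(iv) and \eqref{eq:split}, there are at most $Ce^{c_2J/2}U$ exceptional vertices. If $i$ is not exceptional and $(i,\ell)\in\cH$, then
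\[
 \nu_i\le C\sqrt{d\lambda},\qquad |\delta_{i\ell}(\tau)|\le\delta:=C\eta_n(1+\xi).
\]

For a nonexceptional $i$, condition both $\tau_i^{(t)}$ and $\tau_i^*$ on the set $\{z_i\}\cup\{\ell:(i,\ell)\in\cH\}$. The two conditional laws have coordinate ratios in $[e^{-2\delta},e^{2\delta}]$. Their total variation distance is therefore at most $(e^{2\delta}-1)(1-\tau^*_{iz_i})$, and it is zero if the set is $\{z_i\}$. The total mass removed by conditioning is at most $Y(\tau^{(t)})+Y(\tau^*)$. Consequently,
\begin{equation}\label{eq:final}
 nD(\tau^{(t)},\tau^*)\le Ce^{c_2J/2}U+(e^{2\delta}-1)\sum_i(1-\tau^*_{iz_i})\one\{\nu_i\le C\sqrt{d\lambda}\}.
\end{equation}
The right side depends neither on $t$ nor on the starting point.

Let $\xi_{-i}$ be $\xi$ computed with row and column $i$ of $W$ set to zero. It is independent of $\tau_i^*$ and satisfies \eqref{eq:xi}. Also $\xi\le\xi_{-i}+2\nu_i/\sqrt{nd}$, which is at most $\xi_{-i}+C$ on the indicator in \eqref{eq:final}. Since $\eta_n\le C$, the $i$th summand, including its prefactor, has mean at most $C\eta_n\cR_n$ by \eqref{eq:cond}. The term involving $U$ and the event $\Omega^c$ add at most $Ce^{-(1+c_2/2)J}\le C\eta_n\cR_n$ to the mean of $D$. This proves \eqref{eq:track}. Finally, $R(\widehat z,z)\le2u(\tau^*)+2D(\tau^{(T)},\tau^*)$, and $\E u(\tau^*)\le C\cR_n$.
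\end{proof}

\section{Rounding and ties}
\begin{proof}[Proof of Lemma~\ref{lem:calib}]
Let $\mu=n\cR_n$. Fix $k\ne\ell$, put $\chi_i=\one\{\widetilde z_i=\ell\}$, and define
\[
 M=\sum_{i:z_i=k}\tau^*_{i\ell},\qquad N=\sum_{i:z_i=\ell}\tau^*_{ik}.
\]
Let $M^\chi$ and $N^\chi$ be the same sums with the factor $\chi_i$ inserted. Summing $M^\chi-N^\chi$ over ordered pairs $k\ne\ell$ gives $\sum_i(\tau^*_{i\widetilde z_i}-\one\{\widetilde z_i=z_i\})$. It thus suffices to prove that $\beta=\E M^\chi-\E N^\chi$ is $o(\mu)$.

With $\tau^+$ in place of $\tau^*$, both $M$ and $N$ have mean $n\E p_kp_\ell$, where $p$ is the posterior in the experiment $(\bn,\pi)$. Call this value $\mu_0\le C\mu$. By \eqref{eq:loop}, $\E M$ and $\E N$ equal $\mu_0+o(\mu)$. By \eqref{eq:cond}, two distinct summands have covariance at most $C\rho\cR_n^2$, since they are independent given $A_{ij}$. Both variances are therefore at most $C\mu+C\rho\mu^2=o(\mu^2)$.

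Let $z_i=k$ and $z_j=\ell$, and obtain $z'$ by exchanging these two labels. If $A_{ij}=0$, then
\begin{equation}\label{eq:swap}
 \Prob_z(A)\,\tau^*_{i\ell}(z)\,\tau^*_{jk}(z)=(1+O(\rho))\,\Prob_{z'}(A)\,\tau^*_{ik}(z')\,\tau^*_{j\ell}(z').
\end{equation}
Indeed, deleting the dyad $ij$ from all likelihoods changes each side by a factor $1+O(\rho)$. After deletion, each side is the same product, containing the likelihoods of both rows under both labels.

In the $(i,j)$ term of $\E(M^\chi N)$ and of $\E(N^\chi M)$, compute the relabeling of $\widetilde z$ without the vertices $i$ and $j$. This makes $\chi_i$ invariant under the exchange. It changes nothing on $\{R\le c_0/4\}$, an event of probability tending to one, so the variance bounds show that it changes the two expectations by $o(\mu^2)$. The terms with $A_{ij}=1$ contribute $O(\rho\mu^2)$, by \eqref{eq:cond}. Since $z$ is uniform, summing \eqref{eq:swap} yields
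\[
 \E(M^\chi N)=\E(N^\chi M)+o(\mu^2).
\]
By the variance bounds, $\mu_0\beta=o(\mu^2)$. As $|\beta|\le\mu_0+o(\mu)$, we conclude that $\beta^2=o(\mu^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
On $\Omega$, our ordering of the columns misclassifies at most $2r_0n\le c_0n/5$ vertices, so it attains $R$. Off $\Omega$, use any ordering that attains $R$. Theorem~\ref{thm:track} and \eqref{eq:loop} give
\begin{equation}\label{eq:close}
 \frac1n\sum_i\E\normone{\tau_i^{(T)}-\tau_i^+}=o(\cR_n).
\end{equation}
Fix $\epsilon\in(0,1/(2K))$, and let $\cK_i=\{\ell:\tau^+_{i\ell}\ge\max_m\tau^+_{im}-\epsilon\}$. By \eqref{eq:close},
\begin{equation}\label{eq:cand}
 \frac1n\sum_i\Prob(\widehat z_i\notin\cK_i)=o(\cR_n).
\end{equation}
Every class in $\cK_i$ has posterior mass at least $1/(2K)$. This has two consequences. First, any randomized rule in the experiment $(\bn,\pi)$ that chooses from this set has risk between $\cR_n$ and $(1+C\epsilon)\cR_n$. Second, on $E_i^{\ell\ell'}=\{\ell,\ell'\in\cK_i\}$, where $\ell\ne\ell'$, every $f_k$ is at most $C\min\{f_\ell,f_{\ell'}\}$. For any event $E$ determined by the block counts of the augmented row, we therefore have
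\begin{equation}\label{eq:tie}
 \Prob(E_i^{\ell\ell'}\cap E)\le Ce^{-J_{\ell\ell'}}\,\widetilde\Prob_{\ell\ell'}(E_i^{\ell\ell'}\cap E).
\end{equation}
By passing to subsequences, it is enough to treat three cases.

\emph{Case 1: $\Delta\to0$.} On $E_i^{\ell\ell'}$, the variable $\log(f_\ell/f_{\ell'})$ lies in a fixed interval of length $C\epsilon$. Lemma~\ref{lem:test}(a) and \eqref{eq:tie} give
\[
 \Prob(|\cK_i|\ge2)\le Ce^{-J}(\epsilon/\sqrt\lambda+1/\sqrt d)\le C(\epsilon+\Delta)\cR_n .
\]
By \eqref{eq:cand}, $\widehat z_i$ agrees with the Bayes rule except with average probability $(C\epsilon+o(1))\cR_n$. Now let $\epsilon\to0$.

In the other two cases $\Delta$ is bounded away from zero, so $d\asymp J$ and $\rho\to0$. Constants may now depend on the bounds defining the case.

\emph{Case 2: $n\cR_n\to\infty$.} The risk depends on $z$ only through $\bn$, so we may take $z$ uniform and apply Lemma~\ref{lem:calib}. By \eqref{eq:loop} and \eqref{eq:close}, we may replace $\tau^*_{i\widehat z_i}$ in its conclusion by $\max_\ell\tau^+_{i\ell}$. The resulting average is $\cR_n$.

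\emph{Case 3: $\mu=n\cR_n$ is bounded.} Let $N_{im}$ be the block counts of the augmented row $i$. Resample row and column $i$ of $A$ independently, and let $\widetilde B$ be $\widehat B(Z)$ computed from the resampled graph. Let $\psi_i$ maximize over $\ell\in\cK_i$ the score
\[
 \overline L_\ell=\log\pi_\ell+\sum_m\{N_{im}\log\widetilde B_{\ell m}+(n_m-N_{im})\log(1-\widetilde B_{\ell m})\},
\]
with ties going to the smallest index. The matrix $\widetilde B$ is independent of the augmented row, and its law does not depend on $i$. Hence the $\psi_i$ come from a single randomized rule, and their average error lies in $[\cR_n,(1+C\epsilon)\cR_n]$. It suffices to show that $\sum_i\Prob(\widehat z_i\ne\psi_i)=o(\mu)$. By \eqref{eq:cand}, only the event $\{|\cK_i|\ge2,\ \widehat z_i\in\cK_i\}$ matters.

\emph{Step 1: typical ties.} Let $E_i$ be the event that $|\cK_i|\ge2$, the artificial loop is absent, $d_i\le100d$, and the following holds for all distinct $\ell,\ell'\in\cK_i$. For a fixed index $m$ attaining $\Delta_{\ell\ell'}$,
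\begin{equation}\label{eq:slope}
 \min\{|N_{im}-n_mB_{\ell m}|,\ |N_{im}-n_mB_{\ell'm}|\}\ge cd .
\end{equation}
Under $\widetilde\Prob_{\ell\ell'}$, the mean of $N_{im}$ is at distance of order $d$ from both values, because $s_{\ell\ell'}\in[c_1,1-c_1]$. By \eqref{eq:tie}, ties violating \eqref{eq:slope} have probability at most $Ce^{-J-cd}$. A tie forces $1-\tau^*_{iz_i}\ge c$, and $\tau_i^*$ is independent of the loop. Ties with a loop thus have probability at most $C\rho\cR_n$. Also $\Prob(d_i>100d)\le e^{-98d}$. Hence $\Prob(|\cK_i|\ge2,\ E_i^c)=o(\cR_n)$.

By \eqref{eq:cond}, $\Prob(E_i)\le C\cR_n$ and $\E(\sum_i\one_{E_i})^2\le C\mu$. Let
\[
 F=\Omega^c\cup\Bigl\{\max_jd_j>100d\Bigr\}\cup\Bigl\{\sup_{t\ge t_n}nD(\tau^{(t)},\tau^*)>1\Bigr\}.
\]
Theorem~\ref{thm:track} gives $\Prob(F)=o(\mu)$. By Cauchy--Schwarz, $\sum_i\Prob(E_i\cap F)=o(\mu)$.

\emph{Step 2: the VEM scores are close to $\overline L$.} Condition on an augmented row $i$ in $E_i$. The symbol $O_\Prob$ refers to this conditional law, uniformly in $i$ and in the row, and we work on $F^c$. By \eqref{eq:cond}, \eqref{eq:xi} and $d\cR_n=\rho\mu$,
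\begin{equation}\label{eq:Op}
 nu(\tau^*)=O_\Prob(1),\qquad \xi=O_\Prob(1),\qquad
 \sum_{j\ne i}(A_{ij}+\rho)(1-\tau^*_{jz_j})=O_\Prob(\rho).
\end{equation}
For $\tau\in\{\tau^{(T-2)},\tau^{(T-1)}\}$ we have $nu(\tau)\le1+nu(\tau^*)=O_\Prob(1)$. Replacing $\tau$ by $Z$ changes the numerators of $\widehat B$ by at most $200d\,nu(\tau)$ and the denominators by at most $2n^2u(\tau)$. Resampling row $i$ changes $O_\Prob(d)$ edges. Therefore
\[
 \normmax{\widehat\pi(\tau)-\pi}=O_\Prob(1/n),\quad
 \normmax{\widehat B(\tau)-\widetilde B}=O_\Prob(\rho/n),\quad
 \normmax{\widehat B(\tau)-B}=O_\Prob(\sqrt\rho/n).
\]
Since all degrees are at most $100d$, each score is $Cn$-Lipschitz in the block matrix, by \eqref{eq:phi}. Replacing the neighbor weights $\tau$ by $Z$ changes a score difference at vertex $j$ by at most $C\sum_{j'\ne j}(A_{jj'}+\rho)(1-\tau_{j'z_{j'}})$.

Applied to $\tau^{(T-2)}$, these facts give $\max_{j,\ell}|\delta_{j\ell}|=O_\Prob(1)$. Hence $1-\tau^{(T-1)}_{jz_j}\le O_\Prob(1)(1-\tau^*_{jz_j})$ simultaneously for all $j$. Apply them again to $\tau^{(T-1)}$ at vertex $i$, using the last bound in \eqref{eq:Op}. The absent loop contributes $O(\rho)$, and we obtain
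\begin{equation}\label{eq:scores}
 L_{i\ell}(\tau^{(T-1)})-L_{i\ell'}(\tau^{(T-1)})=\overline L_\ell-\overline L_{\ell'}+O_\Prob(\rho).
\end{equation}

\emph{Step 3: the M-step noise separates the candidates.} Let $\ell\ne\ell'$ be in $\cK_i$, with $m$ as in \eqref{eq:slope}. Exchanging their names if necessary, assume $m\ne\ell'$. Then $\widetilde B_{\ell m}$ enters $\overline L_\ell$ but not $\overline L_{\ell'}$, and it is independent of the other distinct entries of $\widetilde B$. With probability $1-o(1)$, it lies within $c'\rho$ of $B_{\ell m}$, for any fixed $c'>0$. For small $c'$, \eqref{eq:slope} shows that $\overline L_\ell$ is monotone in $\widetilde B_{\ell m}$ on this interval, with slope at least $cn$ in absolute value. The variable $\widetilde B_{\ell m}$ is a binomial proportion with order $n^2$ trials, and its atoms there are at most $C/(n\sqrt\rho)$. Hence the conditional probability that $|\overline L_\ell-\overline L_{\ell'}|\le\rho^{3/4}$ is at most
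\[
 C(1+n\rho^{3/4})/(n\sqrt\rho)+o(1)=o(1).
\]
By \eqref{eq:scores}, the VEM scores and $\overline L$ order $\cK_i$ in the same way, except on $F$ or with conditional probability $o(1)$. Since $\sum_i\Prob(E_i)\le C\mu$, this proves $\sum_i\Prob(\widehat z_i\ne\psi_i)=o(\mu)$. Letting $\epsilon\to0$ completes the proof.
\end{proof}

\section{Lower bounds}
The reduction from the global loss to a nodewise test follows \citet{ZZ16}. We need a version that loses no constant.

\begin{lemma}\label{lem:genie}
For every estimator $\widetilde z$ and every $B$, there are rules $\psi_i$ depending only on $A$, $z_{-i}$ and the randomization of $\widetilde z$, such that
\[
 \frac1n\sum_i\Prob_z(\psi_i\ne z_i)\le(1+o(1))\,\E_zR(\widetilde z,z)+o(\cR_n(B,z)),
\]
uniformly under Assumptions~\ref{a:size}--\ref{a:prob} as $J\to\infty$.
\end{lemma}
\begin{proof}
Find the best relabeling of $\widetilde z$ on $[n]\setminus\{i\}$. If it makes at most $c_0n/5$ errors there, let $\psi_i$ be the relabeled $\widetilde z_i$; this relabeling then attains $R$. Otherwise, let $\psi_i$ be the maximum likelihood label of $i$ given $z_{-i}$ and $B$. The second option is used only when $R>c_0/5$, and it can err only for $i\in S$. On $\Omega$, therefore,
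\[
 \frac1n\sum_i\one\{\psi_i\ne z_i\}\le R+\one\{R>c_0/5\}\frac{|S|}n\le\Bigl\{1+\frac5{c_0}\Bigl(\frac1n+e^{-J/3}\Bigr)\Bigr\}R .
\]
Finally, $\Prob(\Omega^c)=o(\cR_n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minimax}]
The upper bounds follow from Theorem~\ref{thm:exact}. For the lower bound, choose $(B,z^0)\in\Theta_n$ whose oracle risk is $1-o(1)$ times the supremum. Take integers $h\to\infty$ with $h=o(n\delta_n)$ and $h\sqrt{J/n}\to0$. By moving the sizes of $z^0$ a distance $O(h)$ toward $n\pi^0$, we find a box of admissible size vectors
\[
 \Bigl\{\bn'+\sum_{k<K}a_k(\be_k-\be_K):a_k\in\{0,\dots,h\}\Bigr\}
\]
within distance $O(h)$ of the sizes of $z^0$. Draw the sizes uniformly from this box, and then draw $z$ uniformly given the sizes.

Let $\bm$ be the counts of $z_{-i}$. With probability $1-O(1/h)$, all the vectors $\bm+\be_k$ lie in the box, and then $\Prob(z_i=k\mid z_{-i})=\varpi_k\propto m_k+1$. In that case any rule based on $(A,z_{-i})$ errs with conditional probability at least $\cR(\bm,\varpi)$. Applying Lemma~\ref{lem:test}(c) $O(h)$ times shows that this value, and $\cR_n(B,z)$ throughout the box, equal $(1+o(1))\cR_n(B,z^0)$. Averaging Lemma~\ref{lem:genie} over the prior proves the first claim.

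For known sizes, take $z$ uniform. An estimator whose average risk is at most $2\cR_n$ satisfies the hypothesis of Lemma~\ref{lem:calib}. Its average risk is then at least $n^{-1}\sum_i\E(1-\max_\ell\tau^*_{i\ell})-o(\cR_n)$, which is $(1-o(1))\cR_n$ by \eqref{eq:loop}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bayes}]
Let $\cG=\{\normmax{\pi(z)-\pi^0}\le(\lambda/n)^{1/4}\}$. Hoeffding's inequality gives $\Prob(\cG^c)\le2Ke^{-2\sqrt{n\lambda}}$, which is $o(e^{-C\lambda})$ for every $C$. On $\cG$, Lemma~\ref{lem:test} gives $\cR(\bm,\pi^0)=(1+o(1))\cR_n(B,z)\ge e^{-C\lambda}$, where $\bm$ counts $z_{-1}$. Hence
\[
 \bR_n=(1+o(1))\,\E[\cR_n(B,z)\one_\cG],\qquad \Prob(\cG^c)=o(\bR_n).
\]
Averaging Theorem~\ref{thm:exact} over $\cG$ gives the risk of VEM. Every rule based on $(A,z_{-i})$ has error at least $\bR_n$, so averaging Lemma~\ref{lem:genie} gives the lower bound.
\end{proof}

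\begin{proof}[Proof of Corollary~\ref{cor:recovery}]
On $\cG$, the information of the realized sizes is $J\{1+O((J/n)^{1/4})\}$. Thus $\bR_n=e^{-(1+o(1))J}$. If $J\le2\log n$, we also have $\bR_n\asymp\cR_n(B,z)\asymp e^{-J}/\sqrt J$ on $\cG$. The stated condition is therefore equivalent to $n\bR_n\to0$, and sufficiency follows from $\Prob(R>0)\le n\E R$.

Suppose instead that $n\bR_n$ is bounded away from zero along a subsequence. Let $N$ count the vertices whose label can be changed without decreasing the posterior probability of $z$ given $A$. For $z\in\cG$, Lemma~\ref{lem:test}(b) and \eqref{eq:cond} give $\E_zN\asymp n\bR_n$ and $\E_zN(N-1)\le C(n\bR_n)^2$. By the second moment method, $\Prob(N\ge1,\cG)$ is bounded away from zero.

Given $A$ and the output of any estimator, at most $K!$ labelings have $R=0$. Each of these that lies in $\cG$ and has $N\ge1$ has a one-vertex modification with $R>0$ and no smaller posterior mass. Hence $\Prob(N\ge1,\cG)\le(K!+1)\Prob(R>0)$.
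\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}]
Fix $i$. Let $m_1,m_2$ be the class counts of $z_{-i}$, and let $N_1,N_2$ be the numbers of edges from $i$ to the two classes.

(a) The posterior log-odds of class 1 against class 2, given $(A,z_{-i})$, are
\[
 \Lambda=\{(2N_1-m_1)-(2N_2-m_2)\}\log2,\qquad
 \Lambda'=\Lambda+N_1\log\Bigl(1+\frac{12}n\Bigr)+(m_1-N_1)\log\Bigl(1-\frac{24}n\Bigr)
\]
under $B$ and $B'$, respectively. The likelihoods of row $i$ under the two matrices differ by a bounded factor. Under $B$, the testing problem does not depend on $m_1$. By Lemma~\ref{lem:test}, both oracle risks are of order $r_n=(2\sqrt2/3)^n/\sqrt n$.

Let $E$ be the event that $|m_1-n/2|\le\sqrt n$, $|N_1-m_1/2|\le\sqrt n$ and $\Lambda\in\{\log2,2\log2\}$. On $E$ we have $\Lambda'=\Lambda-3+o(1)\le-1$. Under $B$, the mixture density of the row is at least the geometric mean of its two class densities. That mean is $(2\sqrt2/3)^{n-1}$ times the density of fair coin flips. For fair coins, $E$ has probability at least $c/\sqrt n$ by the local limit theorem for $N_2$, since one of the two values of $\Lambda$ has the right parity. Thus $\Prob_B(E)\ge cr_n$.

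Given $z_{-i}$, the two laws of the graph without vertex $i$ have bounded Kullback--Leibler divergence, so their overlap is bounded below. The two laws of $(A,z_{-i})$ therefore satisfy $\int_E\min(d\Prob_B,d\Prob_{B'})\ge cr_n$. On $E$, choosing class 2 under $B$, or class 1 under $B'$, has conditional excess risk at least $1/3$. Every rule $\psi_i$ thus satisfies
\[
 \sum_{M\in\{B,B'\}}\{\Prob_M(\psi_i\ne z_i)-\bR_n(M)\}\ge cr_n,
\]
and both summands are nonnegative.

Apply this to the rules of Lemma~\ref{lem:genie} built from $B$, with $c_0=0.1$ and $\omega=4$. That lemma holds for the same rules under $B'$: since $|\Lambda-\Lambda'|\le C$, the maximum likelihood option still errs only on $S$. Assumption~\ref{a:size} fails with probability at most $2e^{-0.32n}=o(r_n)$. This proves (a).

(b) Under $B$, only empty rows are ambiguous, and $\bR_n(B)=\frac12(1-p/2)^{n-1}\le Cn^{-10}$. The Bhattacharyya bound gives $\bR_n(B')\le(1-p/4+\sqrt{pq}/2)^{n-1}\le Cn^{-5}$.

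Fix $z_{-i}$ with $|m_1-n/2|\le\sqrt n$; such labelings have total probability at least $1/2$. Let $E$ be the event that $N_1=1$, $N_2=0$, and no edge among the other vertices touches class 2. Then
\begin{align*}
 \Prob_B(E,z_i=1\mid z_{-i})&=\tfrac12m_1p(1-p)^{m_1-1}\ge cn^{-10}\log n,\\
 \Prob_{B'}(E,z_i=2\mid z_{-i})&=\tfrac12m_1q(1-q)^{m_1-1+m_1m_2}\ge c/n .
\end{align*}
The conditional law of $A$ is the same in these two situations, and the correct labels differ. Hence every rule satisfies $\sum_M\Prob_M(\psi_i\ne z_i)/\bR_n(M)\ge c\min\{\log n,n^4\}$.

Given an estimator, let $\psi_i$ be $\widetilde z_i$ under the best relabeling on $[n]\setminus\{i\}$. As $K=2$, this relabeling attains $R$ whenever $R<1/4$ and $n$ is large. Therefore $n^{-1}\sum_i\one\{\psi_i\ne z_i\}\le4R$, which proves (b).
\end{proof}

\end{document}
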